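\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}^{\infty}}
\newcommand{\Ri}{\mathbb{R}^{\infty}}
\newcommand{\SM}{\mathcal{T}^{1}\mathcal{M}_{q}}
\newcommand{\Fx}{\tilde{F}_{q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RET}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\nlm}[1]{\{#1\}_{\lambda}}
\DeclareMathOperator{\sign}{sign}

\subjclass{Primary: 37D40; Secondary: 37E05, 11A55}
\keywords{Geodesic flow, Hecke triangle groups, cross section, $\lambda$-fractions}

\begin{document}

\title[The cross section for Hecke surfaces]{A short construction of the
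Mayer--Str\"omberg cross section for Hecke surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayer and Str\"omberg found a cross section for the geodesic flow on a Hecke
triangle surface whose first return map and first return time are given by
nearest $\lambda$-multiple continued fractions. We give a short proof of their
theorem and correct two details of its statement. The proof labels the ideal
polygons of the Hecke tessellation ``left'' or ``right'' and identifies the
reduced lifts of a geodesic with the edges of the path between the two classes.
It covers every $q\ge3$ and every geodesic which does not end in the cusp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The coding of geodesics by continued fractions goes back to Artin \cite{Artin},
and Series \cite{Series} explained it through the way a geodesic cuts the Farey
tessellation. For nearest integer continued fractions the reduction theory is
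due to Hurwitz \cite{Hurwitz}. The corresponding cross section on the modular
surface is described by Katok and Ugarcovici \cite{KU}.

Continued fractions for the Hecke groups $G_q$ were introduced by Rosen
\cite{Rosen}. Nakada \cite{Nakada} related their nearest $\lambda$-multiple
version to the geodesic flow for even $q$, and Burton, Kraaikamp and Schmidt
\cite{BKS} determined the natural extensions of Rosen's maps. Mayer and
Str\"omberg \cite{MS} then constructed for every $q$ a cross section over the
boundary of the standard fundamental domain. Their main theorem
\cite[\S4.1 and Propositions 1 and 2]{MS} says that the ``strongly reduced''
geodesics parametrize this section, that the first return map is an explicit
power $\Fx^{\K}$ of the natural extension of the continued fraction map $F_q$,
and that the return time has a closed form. The proof has two long parts. One is
a reduction theory based on dual expansions and the rewriting of forbidden
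blocks, for which see also Mayer and M\"uhlenbruch \cite{MM}. The other follows a
geodesic through the tiles around an elliptic point and tests each crossing for
a return, separately for even and odd $q$.

A second approach is due to Arnoux and Schmidt \cite{AS1,AS2}, see also Schmidt
\cite{Schmidt}. They start from a known natural extension and recognize a return
as the first one by comparing entropies, which for $G_q$ rests on a formula of
Nakada \cite{Nakada2}. This treats a different section and gives a statement
about almost every geodesic. For sections leading to other interval maps see
Pohl \cite{Pohl}.

In this paper both long parts of \cite{MS} are replaced by short arguments.
Given a geodesic, we label each polygon of the Hecke tessellation left or right,
so that the reduced lifts correspond to the edges with different labels on their
two sides. These edges form one path. This shows at once that $\Fx$ is bijective,
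that reduced lifts exist and that they form a single orbit. It then remains to
see that the returns along this orbit come in the right order, and for this it
is enough to compare real parts. The parity of $q$ enters only through the
constant $R$ and Lemma \ref{lem:psi}, apart from the remark that $\lambda/2$ is a
cusp. The only result we quote is the classical description of the fundamental
domain of $G_q$.

The reduced and strongly reduced geodesics, the section, and the use of the
function $g$ for the return time are all taken from \cite{MS}. Reading a
$\lambda$-fraction as an edge path along a chain of ideal polygons is an idea of
Short and Walker \cite{SW}, following \cite{BHS} for $q=3$. A path separating
regions of two kinds is familiar from Conway's river \cite{Conway}. We have not
found the labelling used here, or its application to reduction theory, in the
literature.

The paper is arranged as follows. Sections 1 and 2 fix the geometric notation.
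Section 3 contains the reduction theory. The main theorem is proved in Section 4
as Propositions \ref{prop:map} and \ref{prop:time}, and invariant measures are
read off in Section 5. Section 6 compares our definitions with those of
\cite{MS} and explains the two corrections: for odd $q\ge5$ a piece of the section
is missing there, and the side on which a geodesic returns depends on both of
its endpoints. All references to \cite{MS} are to the arXiv version of January
2008. We have not compared it with the journal version.

\subsection{Hecke triangle surfaces and their tessellations}

Let $\HH$ be the upper half-plane and let $\gamma(\xi,\eta)$ be the geodesic
oriented from $\eta$ to $\xi$. Fix $q\ge3$ and put $\lambda=2\cos\frac{\pi}{q}$,
$\rho=\rho_+=e^{\pi i/q}$ and $\rho_-=-\bar\rho$. The \emph{Hecke triangle group}
$G_q$ is generated by $Sz=-1/z$ and $Tz=z+\lambda$, and
$\mathcal{M}_q=G_q\backslash\HH$. It is classical (see e.g.\ \cite{Lehner}) that
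\[
\FF=\{z\in\HH\mid |\Re z|\le\lambda/2,\ |z|\ge1\}
\]
is a locally finite fundamental domain and that $T$ generates the stabilizer of
$\infty$.

The map $U=TS$ is the clockwise rotation about $\rho$ by $2\pi/q$. The ray from
$\rho$ making the clockwise angle $2\pi t/q$ with the upward vertical ends at
\[
p(t)=\frac{\lambda}{2}+\sin\frac{\pi}{q}\cot\frac{\pi t}{q}
=\frac{\sin((t+1)\pi/q)}{\sin(t\pi/q)},\qquad t\in\mathbb{R}/q\mathbb{Z}.
\]
Thus $Up(t)=p(t+1)$. We call $p(t)$ and $p(t+\frac q2)$ \emph{opposite}, and we
record the values
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccc}
t&-1&-\frac12&0&\frac12&1&\frac q2-1&\frac{q-1}{2}&\frac q2&\frac{q+1}{2}\\ \hline
p(t)&0&-1&\infty&\lambda+1&\lambda&\frac2\lambda&1&\frac\lambda2&\lambda-1
\end{array}
\end{equation}

Moving the left half of $\FF$ by $S$ gives another fundamental domain, the
triangle with vertices $0,\rho,\infty$. Its $q$ rotations about $\rho$ fill the
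ideal polygon $P$ with vertices $p(j)$, $j\in\mathbb{Z}$. Hence the translates of
$P$, called \emph{polygons} from now on, form a locally finite tessellation of
$\HH$, the stabilizer of $P$ is generated by $U$, and $G_q$ acts simply
transitively on the oriented edges. The edge $e$ from $0$ to $\infty$ has $P$ on
its right and $SP$ on its left. The edges ending at $\infty$ are the vertical
lines over $\lambda\mathbb{Z}$.

The vertices of the tessellation are the \emph{cusps} $G_q\infty$. By
\eqref{eq:table}, $\lambda/2$ is a cusp for even $q$. For odd $q$ the points $1$,
$S1=-1$ and $U^{(q+1)/2}(-1)=\lambda/2$ are cusps. The set
$\Ri=\mathbb{R}\setminus G_q\infty$ is invariant under $G_q$, under $x\mapsto-x$
and under $x\mapsto1/x$. We write $\GG$ for the set of geodesics with both
endpoints in $\Ri$.

\section{The Geodesic Flow on \texorpdfstring{$\SM$}{T1M}}

Geodesics are parametrized by arc length, and $\pi^*$ denotes the projection
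from the unit tangent bundle of $\HH$ to the unit tangent bundle $\SM$ of
$\mathcal{M}_q$. The orbits of the geodesic flow are the curves
$t\mapsto\pi^*\dot\gamma(t)$. Those which end in the cusp in neither direction
are the ones with $\gamma\in\GG$.

\begin{defn}
A subset $\Sigma$ of a piecewise smooth hypersurface in $\SM$ is a \emph{cross
section} if the orbit of every $\gamma\in\GG$ meets it transversally, at a
discrete set of times which is unbounded above and below. The \emph{first return
map} $\RET:\Sigma\to\Sigma$ takes each such intersection to the next one, and the
\emph{first return time} is the time between them.
\end{defn}

We measure time along $\gamma(\xi,\eta)$ with the function
$g(z,\xi)=|z-\xi|^2/\Im z$. The isometry $z\mapsto-1/(z-\xi)$ turns the geodesic
into an upward vertical line and sends $z$ to height $1/g(z,\xi)$. So the signed
distance from $z$ to $w$ along the geodesic is $\ln g(z,\xi)-\ln g(w,\xi)$. For
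$M\in G_q$ we have $|Mw-M\xi|^2=|M'(w)|M'(\xi)|w-\xi|^2$ and
$\Im Mw=|M'(w)|\Im w$. The signed distance therefore also equals
\begin{equation}\label{eq:dist}
\ln g(z,\xi)-\ln g(Mw,M\xi)+\ln M'(\xi).
\end{equation}

\section{\texorpdfstring{$\lambda$}{Lambda}-Continued Fractions and Reduction}

\subsection{Basic concepts}

For $\xi\in\Ri$ let $\nlm{\xi}$ be the integer $a$ with
$|\xi-a\lambda|<\lambda/2$. There are no ties, since $\lambda/2$ is a cusp. The
nearest $\lambda$-multiple continued fractions are generated by the map
\[
F_qx=-\frac1x-\nlm{-1/x}\,\lambda
\]
of $I_q^\infty=[-\frac\lambda2,\frac\lambda2]\cap\Ri$ to itself.

\begin{defn}
For $\gamma=\gamma(\xi,\eta)\in\GG$ put $\Fx\gamma=ST^{-\nlm{\xi}}\gamma$. We write
$\Fx^j\gamma=\gamma(\xi_j,\eta_j)$ and call $a_j=\nlm{\xi_j}$, $j\ge0$, the
\emph{digits} of $\xi$.
\end{defn}

Note that $S\xi_j=F_q^j(S\xi)$ if $|\xi|>2/\lambda$.

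\subsection{Reduced geodesics}

As in \cite{BKS,MS}, let $R=1$ for even $q$, and let $R$ be the positive root of
$R^2+(2-\lambda)R-1$ for odd $q$. This polynomial is negative at $\lambda/2$ and
positive at $1$, so $\lambda/2<R\le1$ for all $q$. With $m=\lfloor q/2\rfloor$ we
have
\begin{equation}\label{eq:R}
U^mR=-R.
\end{equation}
For even $q$ this says that $1$ and $-1$ are opposite. For odd $q$,
\eqref{eq:table} shows that $U^m$ sends $\infty,1,\lambda-1$ to $1,0,\infty$.
Hence $U^mx=(x-1)/(x+1-\lambda)$, and \eqref{eq:R} is the equation defining $R$.

\begin{defn}\label{def:reduced}
Define $\psi:\Ri\to\mathbb{R}$ by
\[
\psi(\xi)=R\quad(\xi\le-1),\qquad \psi(\xi)=1/R\quad(-1\le\xi<0),\qquad
\psi(U\xi)=U\psi(\xi).
\]
A geodesic $\gamma(\xi,\eta)\in\GG$ is \emph{reduced} if
\[
|\xi|>2/\lambda\qquad\text{and}\qquad-\psi(-\xi)\le\eta<\psi(\xi).
\]
The set of reduced geodesics is denoted by $\Upsilon$.
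\end{defn}

The step function $\psi$ is well defined, because the negative axis is a
fundamental arc for $U$ and because $R=1$ if $-1\in\Ri$. It has no fixed point.
In Section 6 we check that $\Upsilon$ is the staircase domain of \cite{MS}.

\begin{lem}\label{lem:psi}
For $\xi\in\Ri$ the following hold.
\begin{enumerate}
\item[a)] $S\psi(S\xi)=-\psi(-\xi)$.
\item[b)] If $\xi>2/\lambda$, then $0\le\psi(\xi)\le\lambda/2$.
\item[c)] If $\lambda/2<|\xi|<2/\lambda$, then $\psi(\xi)=-\psi(-\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
a) The identity $\psi(1/\xi)=1/\psi(\xi)$ holds for $\xi<0$. It extends to all
$\xi$ because $x\mapsto1/x$ conjugates $U$ to $U^{-1}$. Now replace $\xi$ by $-\xi$.

b) The points $p(n/2)$, $n\in\mathbb{Z}$, cut $\partial\HH$ into $2q$ closed arcs.
We have $R\in[\lambda/2,1]$ and $1/R\in[1,2/\lambda]$, so by \eqref{eq:table}
$\psi$ maps each of the two arcs of the negative axis into the opposite arc. By
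rotation it does so for all $2q$ arcs. The interval $[2/\lambda,\infty]$ is a union
of such arcs and is opposite to $[0,\lambda/2]$.

c) The assertion is invariant under $\xi\mapsto-\xi$ and $\xi\mapsto1/\xi$, so it
suffices to prove it on one of the intervals $(\lambda/2,1]$ and $[1,2/\lambda)$.
Up to cusps, $U^m(-\infty,-1]$ is the first of these for even $q$ and the second
for odd $q$. On it $\psi(\xi)=U^mR=-R$ by \eqref{eq:R}, while $\psi(-\xi)=R$ by
definition.
\end{proof}

By b), and because $\pm\lambda/2$ are cusps, every reduced geodesic satisfies
\begin{equation}\label{eq:box}
\epsilon\xi>2/\lambda,\qquad-1\le\epsilon\eta<\lambda/2,
\qquad\text{where }\epsilon=\sign\xi.
\end{equation}

\subsection{Left and right polygons}

Write $x\prec_\xi y$ if $x$ is reached before $y$ when one goes round
$\partial\HH$ in the increasing direction, starting from $\xi$. This is a linear
order on $\partial\HH\setminus\{\xi\}$, and for $M\in G_q$ we have $x\prec_\xi y$ if
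and only if $Mx\prec_{M\xi}My$.

\begin{defn}
Let $\gamma=\gamma(\xi,\eta)\in\GG$ and $M\in G_q$. We call $M^{-1}P$ a \emph{right
polygon} for $\gamma$ if $M\eta\prec_{M\xi}\psi(M\xi)$, and a \emph{left polygon}
otherwise.
\end{defn}

Since $\psi$ commutes with $U$, the label depends only on the polygon and not on
the choice of $M$. It is unchanged if the polygon and the geodesic are moved by
the same element of $G_q$.

\begin{lem}\label{lem:side}
A polygon which $\gamma\in\GG$ does not meet is a right polygon if and only if it
lies to the right of $\gamma$.
\end{lem}

\begin{proof}
Both endpoints of $\gamma$ lie between the same two consecutive vertices of the
polygon. So we may assume that the polygon is $P$ and that $\xi,\eta<0$. As
$\psi(\xi)>0$, we have $\eta\prec_\xi\psi(\xi)$ exactly when $\xi<\eta$. Since $P$
lies outside the half-circle $\gamma$, this is exactly when $P$ is to the right of
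$\gamma$.
\end{proof}

\begin{lem}\label{lem:key}
A geodesic $\gamma\in\GG$ is reduced if and only if $P$ is a right polygon and $SP$
is a left polygon for $\gamma$.
\end{lem}

\begin{proof}
Put $\psi^-(\xi)=S\psi(S\xi)=-\psi(-\xi)$. The condition on the two polygons reads
\begin{equation}\label{eq:between}
\psi^-(\xi)\preceq_\xi\eta\prec_\xi\psi(\xi).
\end{equation}
If $|\xi|>2/\lambda$, then $-1\le\psi^-(\xi)<\psi(\xi)\le1$ by Lemma
\ref{lem:psi} b), and $\xi\notin[-1,1]$. Hence $\psi^-(\xi)\prec_\xi\psi(\xi)$, and
\eqref{eq:between} is the inequality in Definition \ref{def:reduced}. If
$|\xi|<\lambda/2$, the case just treated gives $S\psi(\xi)\prec_{S\xi}\psi(S\xi)$.
Applying $S$ we get $\psi(\xi)\prec_\xi\psi^-(\xi)$, so \eqref{eq:between} has no
solution. In the remaining case $\psi^-(\xi)=\psi(\xi)$ by Lemma \ref{lem:psi} c),
and again there is no solution.
\end{proof}

\subsection{Reduction and symbolic dynamics}

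\begin{prop}\label{prop:red}
Let $\gamma=\gamma(\xi,\eta)\in\GG$. The elements $M\in G_q$ for which $M\gamma$ is
reduced can be listed without repetition as $(M_n)_{n\in\mathbb{Z}}$ in such a way
that
\[
M_{n+1}=ST^{-\nlm{M_n\xi}}M_n.
\]
In particular $\Fx$ is a bijection of $\Upsilon$, and the reduced translates of
$\gamma$ form one orbit.
\end{prop}

\begin{proof}
Call an oriented edge \emph{dividing} if it has a right polygon on its right and
a left polygon on its left. By Lemma \ref{lem:key}, $M\gamma$ is reduced if and only
if $M^{-1}e$ is dividing. We show that the dividing edges form one bi-infinite
path.

As $\xi$ and $\eta$ are not cusps, $\gamma$ passes through a bi-infinite sequence of
distinct polygons $P_i$, entering $P_i$ through an edge $e_i$. The boundary of
$P_i$ consists of $e_i$, $e_{i+1}$ and two edge paths leading from $e_i$ to
$e_{i+1}$, one on each side of $\gamma$. One of these may be a single vertex. Let
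$b_i$ be the path to the left of $\gamma$ if $P_i$ is a right polygon, and the path
to the right of $\gamma$ otherwise.

An edge which $\gamma$ does not cross belongs to at most one $P_i$. By Lemma
\ref{lem:side}, any other polygon containing it is labelled by the side of $\gamma$
on which the edge lies. So the dividing edges not crossed by $\gamma$ are exactly
the edges of the paths $b_i$, oriented as in $b_i$. The edge $e_i$ has a dividing
orientation if and only if $P_{i-1}$ and $P_i$ have different labels. This happens
if and only if $b_{i-1}$ stops at one endpoint of $e_i$ and $b_i$ starts at the
other, and the dividing orientation then leads from the former to the latter.
Thus the dividing edges join up to a single path, which uses each of them once.

This path contains an endpoint of every $e_i$. A given cusp is an endpoint of only
finitely many $e_i$, as one sees by moving it to $\infty$. Hence the path is
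infinite in both directions.

Write its successive edges as $M_n^{-1}e$. Then $M_{n+1}^{-1}0=M_n^{-1}\infty$, so
$M_{n+1}=ST^{-a}M_n$ for an integer $a$. The inequality $|M_{n+1}\xi|>2/\lambda$
says that $|M_n\xi-a\lambda|<\lambda/2$, that is, $a=\nlm{M_n\xi}$.

It follows that $\Fx$ maps $\Upsilon$ onto itself. If $\gamma$ is reduced and
$M_0=\mathrm{Id}$, then a reduced preimage of $\gamma$ has the form $M_n\gamma$ with
$M_{n+1}=\mathrm{Id}$. So it is $M_{-1}\gamma$, and $\Fx$ is injective.
\end{proof}

\begin{cor}
The code $\gamma\mapsto(\nlm{\xi_n})_{n\in\mathbb{Z}}$ is injective on $\Upsilon$ and
turns $\Fx$ into the shift. Closed geodesics on $\mathcal{M}_q$ correspond
bijectively to periodic orbits of $\Fx$ in $\Upsilon$.
\end{cor}

\begin{proof}
With $M_0=\mathrm{Id}$ the code determines all $M_n$, hence the vertices
$M_n^{-1}\infty$ of the path. By local finiteness the polygons $P_i$ shrink to $\xi$
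and to $\eta$ as $i\to\pm\infty$, so these vertices determine $\gamma$. Finally,
$\gamma$ projects to a closed geodesic if and only if $M\gamma=\gamma$ for some
$M\ne\mathrm{Id}$, and such an $M$ is one of the $M_n$.
\end{proof}

\section{Construction of the Cross Section}

Besides the invariance of $\Upsilon$, Lemmas \ref{lem:K}--\ref{lem:order} use only
the inequalities \eqref{eq:box} for a geodesic and its iterates. These are
symmetric under the reflection $z\mapsto-\bar z$, which commutes with $\Fx$. In the
three proofs we therefore assume that $\xi>0$, so that $\Re z$ increases along
$\gamma$.

\subsection{Strongly reduced geodesics}

\begin{defn}
A reduced geodesic $\gamma(\xi,\eta)$ is \emph{strongly reduced} if
$|\xi|>3\lambda/2$ or $\xi\eta<0$. These geodesics form the set $\Upsilon_s$. For
$|\xi|>2/\lambda$ let $\K(\xi)$ be the least $k\ge1$ with $a_k\ne\sign a_0$.
\end{defn}

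\begin{lem}\label{lem:K}
Let $\gamma=\gamma(\xi,\eta)\in\Upsilon$. Then $k=\K(\xi)$ is at most $q/2$, it is the
least positive integer with $\Fx^k\gamma\in\Upsilon_s$, and $\eta_k$ has the sign of
$\xi$.
\end{lem}

\begin{proof}
By \eqref{eq:box} the numbers $\xi_j$, $a_j$ and $\eta_{j+1}=1/(a_j\lambda-\eta_j)$
have the same sign. So $\Fx^{j+1}\gamma$ fails to be strongly reduced exactly when
$a_{j+1}=\sign a_j$. This gives everything except the bound.

Suppose that $a_1=\dots=a_{k-1}=1$. Since $U\xi_{j+1}=\xi_j-(a_j-1)\lambda$, the
points $U\xi_k,\dots,U^k\xi_k$ all lie in $(\lambda/2,3\lambda/2)$. This is contained
in $(\lambda/2,\lambda+1)=\{p(t)\mid\frac12<t<\frac q2\}$. Each application of $U$
increases $t$ by $1$, which is too little to jump over the complementary arc.
Hence $k-1<(q-1)/2$, that is, $2k\le q$.
\end{proof}

The section lies over the geodesic arcs
\[
L_0=[\rho_-,\rho_+],\quad L_{\pm1}=[\rho_\pm,\infty),\quad
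L_{\pm2}=[\rho_\pm,\pm\lambda),\quad L_{\pm3}=[\rho_\pm,\rho_\pm\pm\lambda].
\]
Here $L_0$ and $L_{\pm1}$ are the sides of $\FF$, while $L_2=UL_1$ and $L_3=UL_0$ are
sides of the triangle $U\FF$. We say that $z$ lies \emph{below} or \emph{above}
$\gamma(\xi,\eta)$ according as $|z|^2-(\xi+\eta)\Re z+\xi\eta$ is negative or
positive.

\begin{defn}\label{def:A}
For $\gamma=\gamma(\xi,\eta)\in\Upsilon_s$ put $\epsilon=\sign\xi$,
$c=(1+\xi\eta)/|\xi+\eta|$ and
\[
A(\gamma)=\begin{cases}
-\epsilon,& c<-\lambda/2,\\
0,& |c|\le\lambda/2,\\
3\epsilon,& c>\lambda/2,\ q>3\text{ and }\rho_\epsilon+\epsilon\lambda
\text{ lies below }\gamma,\\
2\epsilon,&\text{otherwise.}
\end{cases}
\]
\end{defn}

The third line is included only for agreement with \cite{MS}. All proofs remain
valid if it is deleted.

\begin{lem}\label{lem:cross}
Every $\gamma\in\Upsilon_s$ crosses $L_{A(\gamma)}$ transversally, at a point which we
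denote by $z(\gamma)$. If $\xi\eta<0$, then $\rho_\epsilon$ lies below $\gamma$ and
$|A(\gamma)|\le1$. If $|A(\gamma)|\ge2$, then $\rho_\epsilon$ lies above $\gamma$, and
$\gamma$ meets $L_{2\epsilon}$ no later than $z(\gamma)$.
\end{lem}

\begin{proof}
As $\xi+\eta>0$, a point of the unit circle lies below, on or above $\gamma$ according
as its real part is greater than, equal to or less than $c$. If $c<-\lambda/2$, then
$\rho_-$ lies below $\gamma$, so $\gamma$ crosses $L_{-1}$. If $|c|\le\lambda/2$, then
$\gamma$ crosses $L_0$. If $\eta<0$, then $(\xi^2-1)\eta<0$ gives $c<1/\xi<\lambda/2$,
which proves the second assertion.

Now let $c>\lambda/2$. Then $\rho$ lies above $\gamma$. Moreover $\eta>0$, so
$\xi>3\lambda/2$ and $\eta<\lambda<\xi$. Hence $\gamma$ crosses $L_2$. It enters $U\FF$
there, because $U^{-1}\xi<0$ shows that $U^{-1}\gamma$ crosses $L_1$ from right to
left. If $\rho+\lambda$ lies below $\gamma$, then $\gamma$ also crosses the interior of
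$L_3$, and this must be where it leaves $U\FF$. In each case $\gamma$ differs from the
geodesic containing the arc, so the crossing is transversal.
\end{proof}

\begin{defn}
For $\gamma\in\Upsilon_s$ let $\PP\gamma\in\SM$ be the projection of the unit tangent
vector of $\gamma$ at $z(\gamma)$. Put $\Sigma=\PP\Upsilon_s$ and
$\Sigma^j=\{\PP\gamma\mid A(\gamma)=j\}$.
\end{defn}

Each $L_j$ is a translate of a side of $\FF$, so $\Sigma$ consists of vectors based on
the image of $\partial\FF$.

\subsection{The first return map}

\begin{lem}\label{lem:order}
Let $\gamma=\gamma(\xi,\eta)\in\Upsilon_s$, $k=\K(\xi)$ and
$M=ST^{-a_{k-1}}\cdots ST^{-a_0}$, and put $\gamma'=M\gamma=\Fx^k\gamma$. Then
$w=M^{-1}z(\gamma')$ comes strictly after $z=z(\gamma)$ on $\gamma$.
\end{lem}

\begin{proof}
We have to show that $\Re z<\Re w$. Put $a=a_0$, so that $M^{-1}=T^{a-1}U^k$. If
$a=1$, then $\eta<0$, so by Lemma \ref{lem:cross} $\rho$ lies below $\gamma$ and
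$\Re z<\lambda/2$. For any $a$ we have $\Re z<3\lambda/2$, and $\Re z<\lambda$ unless
$A(\gamma)=3$.

\textbf{Case 1:} $|A(\gamma')|\le1$. Then $z(\gamma')$ lies in $\FF$, which is contained
in the sector at $\rho$ swept out by the rays to $p(t)$, $-\frac12\le t\le0$. Since
$1\le k\le q/2$, the rotation $U^k$ moves this sector into the sector $0\le t\le q/2$,
where real parts are at least $\lambda/2$. Hence
$\Re w\ge(a-\frac12)\lambda>\Re z$.

\textbf{Case 2:} $|A(\gamma')|\ge2$. By Lemma \ref{lem:K} we have $\eta_k>0$. So by
Lemma \ref{lem:cross}, $\xi_k>0$ and $\rho$ lies above $\gamma'$. Both $\gamma$ and
$\gamma'$ run from left to right and $M$ preserves orientation, hence
$M^{-1}\rho=\rho+(a-1)\lambda$ lies above $\gamma$. This excludes $a=1$, and it excludes
$a=2$ if $A(\gamma)=3$. Therefore $\Re z<(a-1)\lambda$. On the other hand $\gamma'$
meets $L_2\subset P$ no later than $z(\gamma')$. So $\gamma$ meets $M^{-1}P=T^{a-1}P$ no
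later than $w$, and $\Re w\ge(a-1)\lambda$.
\end{proof}

\begin{prop}\label{prop:map}
For every $q\ge3$ the set $\Sigma$ is a cross section and $\PP:\Upsilon_s\to\Sigma$ is a
bijection. The first return map is given by
\[
\RET\PP\gamma=\PP\Fx^{\K(\xi)}\gamma,\qquad\gamma=\gamma(\xi,\eta)\in\Upsilon_s.
\]
Through the coordinate $x=S\xi$ it has the map $x\mapsto F_q^{\K(Sx)}x$ of $I_q^\infty$
as a factor.
\end{prop}

\begin{proof}
Let $\gamma\in\GG$, let $M_n$ be as in Proposition \ref{prop:red}, and put
$N=\{n\mid M_n\gamma\in\Upsilon_s\}$. For $n\in N$ define $t_n$ by
$M_n\gamma(t_n)=z(M_n\gamma)$. An equality $\pi^*\dot\gamma(t)=\PP\gamma'$ means that
some element of $G_q$ takes $\gamma$ to $\gamma'$ and $\gamma(t)$ to $z(\gamma')$. By
Proposition \ref{prop:red} it holds if and only if $t=t_n$ and $\gamma'=M_n\gamma$ for
some $n\in N$.

By Lemma \ref{lem:K} the set $N$ is unbounded above and below, and the successor of
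$n$ in $N$ is $n+\K(M_n\xi)$. By Lemma \ref{lem:order} the $t_n$ increase strictly with
$n$. Hence $t$ determines $\gamma'$, so that $\PP$ is injective, and the intersection
following $\PP M_n\gamma$ is $\PP\Fx^{\K(M_n\xi)}M_n\gamma$. The translates of the arcs
$L_j$ form a locally finite family and the $M_n$ are distinct, so $t_n\to\pm\infty$ as
$n\to\pm\infty$. Transversality was shown in Lemma \ref{lem:cross}.

The last assertion follows from $S\xi_j=F_q^j(S\xi)$. Every $x\in I_q^\infty$ occurs,
since $\gamma(Sx,\eta)\in\Upsilon_s$ for all small $\eta\in\Ri$ with the sign of $x$.
\end{proof}

\subsection{The first return time}

Let $Q_j$ be the monic polynomial whose roots are the finite endpoints of the
geodesic containing $L_j$:
\begin{align*}
Q_0(x)&=x^2-1,& Q_{\pm2}(x)&=(x\mp\lambda)\bigl(x\mp(\lambda-2/\lambda)\bigr),\\
Q_{\pm1}(x)&=x\mp\lambda/2,& Q_{\pm3}(x)&=(x\mp\lambda)^2-1.
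\end{align*}

\begin{lem}\label{lem:g}
If $\gamma(\xi,\eta)\in\GG$ crosses $L_j$ transversally at $z$, then $g(z,\xi)$ equals
\[
g_j(\xi,\eta):=|\xi-\eta|\sqrt{-Q_j(\xi)/Q_j(\eta)}.
\]
\end{lem}

\begin{proof}
Write $x=\Re z$. The geodesic containing $L_j$ is the zero set of the function
obtained from $Q_j(x)$ by replacing $x^2$ with $|z|^2$. Along $\gamma$ we have
$|z|^2=(\xi+\eta)x-\xi\eta$, so there this function is affine in $x$, with values
$Q_j(\xi)$ and $Q_j(\eta)$ at the ends. At its zero,
$(\xi-x)/(x-\eta)=-Q_j(\xi)/Q_j(\eta)$. It remains to insert
$|z-\xi|^2=(\xi-x)(\xi-\eta)$ and $(\Im z)^2=(\xi-x)(x-\eta)$ into the definition of $g$.
\end{proof}

\begin{prop}\label{prop:time}
Let $\gamma=\gamma(\xi,\eta)\in\Upsilon_s$, $k=\K(\xi)$ and
$\gamma'=\gamma(\xi_k,\eta_k)$. Then $\PP\gamma$ first returns to $\Sigma$ in the piece
$\Sigma^{A(\gamma')}$, after the time
\[
\ln g_{A(\gamma)}(\xi,\eta)-\ln g_{A(\gamma')}(\xi_k,\eta_k)
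+2\sum_{j=1}^{k}\ln|\xi_j|,\qquad\xi_j=SF_q^jS\xi.
\]
\end{prop}

\begin{proof}
By the proof of Proposition \ref{prop:map}, the return time is the distance from $z$
to $w$ in Lemma \ref{lem:order}. The derivative of $ST^{-a_j}$ at $\xi_j$ is
$\xi_{j+1}^2$, so $M'(\xi)=\xi_1^2\cdots\xi_k^2$. Now apply \eqref{eq:dist} and Lemma
\ref{lem:g}.
\end{proof}

\begin{rem}
Along a closed geodesic the terms $\ln g_j$ cancel. Its length is therefore
$2\sum_{j=1}^n\ln|\xi_j|$, where $n$ is the least period of a reduced lift under $\Fx$.
\end{rem}

\begin{rem}
One may instead mark on every reduced geodesic the point with $g(z,\xi)=\xi^2$. This
is the transversal used by Arnoux and Schmidt \cite{AS2}. By \eqref{eq:dist},
consecutive marks are at the signed distance $2\ln|\xi|>2\ln(2/\lambda)>0$. The proof
of Proposition \ref{prop:map} then gives a cross section with first return map $\Fx$
and return time $\ln F_q'(S\xi)$, again for every geodesic in $\GG$.
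\end{rem}

\section{Invariant Measures}

The bijections $\Fx$ of $\Upsilon$ and $\Fx^{\K}$ of $\Upsilon_s$ act on each of
countably many Borel pieces by one M\"obius map in both variables. So they preserve
\[
\frac{d\xi\,d\eta}{(\xi-\eta)^2}=\frac{dx\,dy}{(1-xy)^2},\qquad x=S\xi,\quad y=-\eta.
\]
Integrating over $y$ as in \cite[\S5]{MS} gives bounded invariant densities for the
two factor maps. They are even in $x$, and for $x<0$ they equal
\[
\int_{-b}^{R}\frac{dy}{(1-xy)^2}=\frac{R+b}{(1-Rx)(1+bx)}.
\]
For $F_q$ we have $b=\psi(Sx)$. For $F_q^{\K}$ we have $b=\psi(Sx)$ if
$x>-2/(3\lambda)$, and $b=0$ otherwise.

\section{Comparison with the Statements of Mayer and Str\"omberg}

Nothing in this section is used in the proofs above.

\subsection{The reduced geodesics}

Put $h=m-1$ and $r=R-\lambda$. The domain $\Omega^*$ of \cite[\S3.5]{MS} is symmetric
about the origin. Up to cusps, its part with $\xi>0$ is the union of the rectangles
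$(S\phi_{j-1},S\phi_j)\times[-R,-r_j]$. The expansions listed there amount to
$\phi_j=(ST)^{h-j}0$ and $r_j=(ST)^{j-h}r$ for even $q$, and to
\[
\phi_{2j+1}=(ST)^{h-j}0,\quad\phi_{2j}=(ST)^{m-j}1,\quad
r_{2j+1}=(ST)^{j-h}r,\quad r_{2j}=(ST)^jR
\]
for odd $q$. Now $S$ conjugates $ST$ to $U$, and $x\mapsto-x$ conjugates it to
$U^{-1}$. Also $-r=U(1/R)$ and $-R=U^mR$. So the rectangles are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
&\text{index}&\text{range of }\xi&\text{upper bound for }\eta\\ \hline
q\text{ even}&j&U^{m-j}(-\infty,0)&U^{m-j}1\\
q\text{ odd}&2j&U^{m-j}(-\infty,-1)&U^{m-j}R\\
q\text{ odd}&2j+1&U^{m-j}(-1,0)&U^{m-j}(1/R)
\end{array}
\]
In each row the upper bound is $\psi(\xi)$. In \cite[\S\S3.6--3.7]{MS} the upper
horizontal boundary of $\Omega^*$ is discarded, which is our strict inequality
$\eta<\psi(\xi)$. The definitions of $\Upsilon_s$, $\Fx$ and $\K$ are those of
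\cite{MS}.

\subsection{The section}

Let $\gamma\in\Upsilon_s$ with $\xi>0$. In \cite[\S4.1]{MS} its base point is the point
where it enters $\FF$, if there is one. Otherwise it is the intersection with $L_2$,
except that $L_3$ is used when $q\ge5$ is odd and $\xi>\lambda+1$. This is our
$z(\gamma)$, provided that in the last case $\gamma$ does cross the interior of $L_3$.

That can fail. If $q\ge5$ is odd and $\lambda-1<\eta<\lambda-R$, then the compact arc
$L_3$ lies above $\gamma(\lambda+1,\eta)$. It therefore also lies above the strongly
reduced geodesics $\gamma(\xi,\eta)$ with $\xi$ slightly larger than $\lambda+1$, and
these receive no base point in \cite{MS}. (The second last lemma of \cite[\S6]{MS} is
meant to exclude them, but its proof has $\frac{3\lambda}{2}-r$ in place of
$\frac{3\lambda}{2}+r$.) Definition \ref{def:A} gives them their point on $L_2$. For
$q=3$ and for even $q$ nothing is changed.

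\subsection{The side of the return}

Propositions 1 and 2 of \cite{MS} have an index $\mathfrak{n}(\xi)$ where Proposition
\ref{prop:time} has $A(\gamma')$. No function of $\xi$ alone can serve here. Take $q=4$
and $\xi\in\Ri$ close to $2.33$. Then $(a_0,a_1,a_2)=(2,1,-1)$, so $k=2$, and
$\xi_2\approx-1.689$. For $\eta$ close to $0.1$ we get $\eta_2\approx0.954$, so that
$\gamma'$ has $c\approx-0.83$ and the return lies in $\Sigma^1$. For $\eta$ close to
$-0.9$ we get $\eta_2\approx0.873$ and $c\approx-0.58$, and the return lies in
$\Sigma^0$. With $\mathfrak{n}(\xi)$ replaced by $A(\gamma')$, the formulas of \cite{MS}
for the first return map and the first return time are those of Propositions
\ref{prop:map} and \ref{prop:time}.

\begin{thebibliography}{99}

\bibitem{AS1} P.~Arnoux and T.~A. Schmidt, \emph{Cross sections for geodesic flows
and $\alpha$-continued fractions}, Nonlinearity 26 (2013), 711--726.

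\bibitem{AS2} P.~Arnoux and T.~A. Schmidt, \emph{Commensurable continued fractions},
arXiv:1309.0760.

\bibitem{Artin} E.~Artin, \emph{Ein mechanisches System mit quasiergodischen Bahnen},
Abh. Math. Sem. Univ. Hamburg 3 (1924), 170--175.

\bibitem{BHS} A.~F. Beardon, M.~Hockman and I.~Short, \emph{Geodesic continued
fractions}, Michigan Math. J. 61 (2012), 133--150.

\bibitem{BKS} R.~M. Burton, C.~Kraaikamp and T.~A. Schmidt, \emph{Natural extensions
for the Rosen fractions}, Trans. Amer. Math. Soc. 352 (2000), 1277--1298.

\bibitem{Conway} J.~H. Conway, \emph{The Sensual (Quadratic) Form}, Carus Math.
Monographs 26, Math. Assoc. America, 1997.

\bibitem{Hurwitz} A.~Hurwitz, \emph{\"Uber eine besondere Art der
Kettenbruch-Entwicklung reeller Gr\"ossen}, Acta Math. 12 (1889), 367--405.

\bibitem{KU} S.~Katok and I.~Ugarcovici, \emph{Symbolic dynamics for the modular
surface and beyond}, Bull. Amer. Math. Soc. 44 (2007), 87--132.

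\bibitem{Lehner} J.~Lehner, \emph{Discontinuous Groups and Automorphic Functions},
Math. Surveys 8, Amer. Math. Soc., 1964.

\bibitem{MM} D.~Mayer and T.~M\"uhlenbruch, \emph{Nearest $\lambda_q$-multiple
fractions}, arXiv:0902.3953.

\bibitem{MS} D.~Mayer and F.~Str\"omberg, \emph{Symbolic dynamics for the geodesic flow
on Hecke surfaces}, arXiv:0801.3951; J. Mod. Dyn. 2 (2008), 581--627.

\bibitem{Nakada} H.~Nakada, \emph{Continued fractions, geodesic flows and Ford
circles}, in: Algorithms, Fractals, and Dynamics, Plenum, New York, 1995, 179--191.

\bibitem{Nakada2} H.~Nakada, \emph{On the Lenstra constant associated to the Rosen
continued fractions}, J. Eur. Math. Soc. 12 (2010), 55--70.

\bibitem{Pohl} A.~D. Pohl, \emph{Symbolic dynamics for the geodesic flow on
two-dimensional hyperbolic good orbifolds}, arXiv:1008.0367.

\bibitem{Rosen} D.~Rosen, \emph{A class of continued fractions associated with certain
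properly discontinuous groups}, Duke Math. J. 21 (1954), 549--563.

\bibitem{Schmidt} T.~A. Schmidt, \emph{First return systems for some continued fraction
maps}, arXiv:2511.12835.

\bibitem{Series} C.~Series, \emph{The modular surface and continued fractions},
J. London Math. Soc. (2) 31 (1985), 69--80.

\bibitem{SW} I.~Short and M.~Walker, \emph{Geodesic Rosen continued fractions},
arXiv:1310.1585.

\end{thebibliography}

\end{document}
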